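# Optimal Tradeoffs Between Stages and Tests for Group Testing on General Set Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** In group testing on a general set system, the defective set belongs to a known family of $N$ sets, each of size at most $d$. We determine how many tests are needed, for the worst such family, when testing is limited to $s$ stages. (i) For zero-error recovery, the answer is $\Theta(\min\{N,\ d+d^{1/s}\log N\})$ for all $s\ge2$, $d$ and $N$, with absolute implied constants. This improves the best known upper bound by a factor of $s$, and gives the first lower bound for $s\ge 2$ beyond those for fully adaptive testing. For one stage the answer is $\Theta(d\log N)$ once $N$ exceeds a fixed polynomial in $d$, which closes a gap of $\log d$. (ii) When a small error probability is allowed, $s$ is fixed and $N$ is large, the answer is $\Theta(d^{1/s}\log N/\log d)$. Thus, insisting on zero error costs a factor of order $\log d$ for every fixed number of stages.

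## I. Introduction

Group testing originates in Dorfman's proposal to screen blood samples in pools [1], and is now a standard model of sparse inference in biology, communication and data storage [2]. One seeks a small set of defective items using tests that report whether a chosen pool contains any of them. Since a test can take a long time, it is desirable to arrange the tests in a few parallel stages.

When every set of $d$ items may be defective, two stages already give the optimal order of tests [4]. In many applications, however, social or physical structure rules out most sets in advance. An adaptive algorithm can exploit any such information almost perfectly [5], but the known algorithms with few stages lose a power of $d$ [8], [9]. In this paper, we show that this loss is unavoidable and determine its order. We first set up the problem, and then review what is known.

### A. Problem Setup

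*1) Observation Model:* We are given a finite set $V$ of items and a family $\mathcal E$ of at most $N$ subsets of $V$, each of size at most $d$. The unknown defective set $S$ is a member of $\mathcal E$. A test is a set $P\subseteq V$. Its outcome is positive if $P\cap S\ne\emptyset$, and negative otherwise.

*2) Multi-Stage Algorithms:* An $s$-stage algorithm knows $\mathcal E$ and performs $s$ lists of tests. Each list may depend on the outcomes of the earlier lists, and so may its length. The algorithm *uses $t$ tests* if it performs at most $t$ in total on every sequence of outcomes.

*3) Recovery Criteria:* We require exact recovery of $S$, in one of two senses.

- **Zero error:** The algorithm is deterministic and correct for every $S\in\mathcal E$. We write $t_s(N,d)$ for the optimal number of tests, maximized over $V$ and $\mathcal E$.
- **Small error:** The algorithm may be randomized, and is correct with probability at least $2/3$ for every $S\in\mathcal E$. The corresponding quantity is $\bar t_s(N,d)$.

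Throughout, $N\ge2$, $\log$ has base 2, and $\triangle$ denotes symmetric difference. Implied constants are absolute unless they carry a subscript.

### B. Related Work

*1) Standard group testing:* Suppose that $\mathcal E$ consists of all $d$-subsets of $n\gg d$ items. Then two stages attain the counting bound $\log|\mathcal E|$ up to a constant factor [4]. For one stage and zero error, the optimum lies between $\Omega(d^2\log n/\log d)$ and $O(d^2\log n)$ [2], [3].

*2) General set systems:* Triesch [5] showed that $\log N+d$ adaptive tests always suffice; see also [6], [7]. Gonen, Langberg and Sprintson [6] gave the adaptive lower bound $\Omega(d+\log N)$ for $N>d$. For one stage they proved $t_1=O(d\log N)$, and exhibited families requiring $\Omega(d\log N/\log d)$ tests.

De Bonis [8], [9] studied algorithms with few stages. The bound in [9] is
$$t_s(N,d)=O(s\,d^{1/s}\log N+sd),$$
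and the same paper extends the one-stage lower bound to a wider class of families, again with a gap of $\log d$. To our knowledge, no lower bound for $s\ge2$ was known beyond the adaptive one. In particular, it was open whether two stages could attain $O(d+\log N)$, as they do in the standard problem.

*3) Group testing with prior information:* Nikpey, Sarkar and Saeedi Bidokhti [10] give adaptive and semi-non-adaptive algorithms for an arbitrary prior on $\mathcal E$. Lau, Scarlett and Sun [11] study approximate recovery in one stage, by adapting the overlap-based analysis of [12] to a restricted family.

*4) Techniques:* Both of our algorithms use an idea of De Bonis [9]: the items of a surviving candidate are excluded from later pools and are tested individually. Each stage of our small-error algorithm uses the smallest satisfying set decoder [13]. Its analysis is a non-asymptotic version of the cardinality-based argument of [11], [12].

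Lemma B.1 is the usual counting argument for approximate membership [14] and two-stage testing [4]. Replacing a large distribution by a short random list is a device familiar from Newman's theorem [15], and the symmetry argument in Appendix D is in the spirit of round elimination [16].

### C. Contributions

- *Zero-error recovery:* We characterize $t_s(N,d)$ up to absolute constants for all $s\ge2$, and for $s=1$ when $N\ge(8d)^{28}$. When $\log N\ge d$, it follows that $\Theta(\log d)$ stages are necessary and sufficient to match the adaptive order of tests.
- *Small-error recovery:* We characterize $\bar t_s(N,d)$ for each fixed $s$ and large $N$. The achievability result holds under every prior on $\mathcal E$, and the converse is proved for a single prior.

The table compares the zero-error bounds for large $N$.

| Stages | Previous lower bound | Previous upper bound | This paper |
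|---|---|---|---|
| $1$ | $d\log N/\log d$ | $d\log N$ | $\Theta(d\log N)$ |
| $s\ge2$ | $d+\log N$ | $s\,d^{1/s}\log N+sd$ | $\Theta(d+d^{1/s}\log N)$ |

Our hard families are sparse random set systems, so the results do not close the one-stage gap for the standard problem.

## II. Bounds for Zero-Error Recovery

### A. General Achievability and Converse Bounds

*1) Achievability:* Put $K=d^{1/s}$. With $O(K\log N)$ random tests, one can shrink the distances between all surviving candidates by a factor of $K$. Repeating this $s$ times gives the bound of [9].

We instead spend only about $(K/s)\log N$ tests per stage. A stage may then leave distant candidates alive, but only at the price of eliminating many others. A single potential function accounts for both kinds of progress.

**Theorem II.1.** For all $s,d\ge1$ and $N\ge2$,
$$t_s(N,d)=O\big(d+d^{1/s}\log N\big).$$

*Proof.* See Appendix A. ∎

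*2) Converse:* In our hard family, each set is a union of $s+1$ layers of decreasing size, and each layer comes from a short list. In every stage, an adversary reveals one layer. The tests that this layer makes positive conceal all of the remaining layers. The layer sizes are chosen in response to the number of tests in each stage.

**Theorem II.2.** If $N\ge(8d)^{28s}$, then
$$t_s(N,d)\ \ge\ \tfrac1{224}\,d^{1/s}\log N .$$
This holds even for families in which every set has size exactly $d$.

*Proof.* See Appendix B. ∎

### B. The Optimal Tradeoff

We combine these results with the following known bounds [6], [17].

**Lemma II.3.** We have $\max\{\log N,\ \min\{N-1,d\}\}\le t_s(N,d)\le N-1$.

*Proof.* The bound $\log N$ follows by counting outcomes. Next, let $m=\min\{N-1,d\}$ and take all $m$-subsets of an $(m+1)$-set. A test of two or more items is always positive, and a positive individual test excludes one candidate. Hence $m$ tests are needed.

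For the upper bound, add individual tests to a non-adaptive list, each time separating two members of $\mathcal E$ that are not yet separated. Each addition increases the number of distinct outcome vectors, so at most $N-1$ are made. ∎

**Corollary II.4.** For all $s\ge2$, $d\ge1$ and $N\ge2$,
$$t_s(N,d)=\Theta\big(\min\{N,\ d+d^{1/s}\log N\}\big).$$
Moreover, $t_1(N,d)=\Theta(d\log N)$ whenever $N\ge(8d)^{28}$.

*Proof.* The upper bounds and the case $s=1$ are immediate from the preceding results. Let $s\ge2$ and $b=d^{1/s}\log N$. Since $t_s=\Omega(\min\{N,d\})$, it suffices to show that $b=O(t_s)$ or $b=O(d)$.

If $s>\log d$, then $b\le2\log N\le 2t_s$. If $N\ge(8d)^{28s}$, then $b=O(t_s)$ by Theorem II.2. In the remaining case, $b\le28\sqrt d\,\log d\,\log(8d)=O(d)$. ∎

In particular, $\lceil\log(2d)\rceil$ stages always attain $O(d+\log N)$ tests. Conversely, when $\log N\ge d$, attaining $O(\log N)$ tests on all families requires $d^{1/s}=O(1)$, that is, $s=\Omega(\log d)$.

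## III. Bounds for Small-Error Recovery

### A. General Achievability and Converse Bounds

When errors are allowed, the tests only need to behave typically on the true set. A rival candidate must then reproduce positive outcomes that it is unlikely to cause, and this saves a logarithmic factor.

**Theorem III.1.** Let $K=d^{1/s}\ge2$ and $\epsilon\in(0,1)$. For every family $\mathcal E$, there is a randomized $s$-stage algorithm with error probability at most $\epsilon$ for each $S\in\mathcal E$ that uses
$$O\Big(\frac{sK\log N}{\log K}+d\log K+sK\log\frac{2s}{\epsilon}\Big)$$
tests.

*Proof.* See Appendix C. ∎

**Theorem III.2.** If $d\ge(10s)^s$ and $N\ge(10d)^{14s}$, then
$$\bar t_s(N,d)\ \ge\ \frac{d^{1/s}\log N}{560\,s^2\log d}.$$

*Proof.* See Appendix D. ∎

### B. The Cost of Zero Error

**Corollary III.3.** For each $s\ge1$, there is a constant $C_s$ such that if $\log N\ge C_s\,d^{1-1/s}\log^2(2d)$, then
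$$\bar t_s(N,d)=\Theta_s\Big(\frac{d^{1/s}\log N}{\log(2d)}\Big),\qquad \frac{t_s(N,d)}{\bar t_s(N,d)}=\Theta_s(\log(2d)).$$

*Proof.* For $d\ge(10s)^s$, combine Theorems II.1, II.2, III.1 and III.2. For large $C_s$, the hypothesis on $N$ implies the hypotheses of both converses and absorbs the additive terms. For smaller $d$, both quantities are $\Theta_s(\log N)$, by Theorem II.1 and the counting bound $\bar t_s\ge\log(2N/3)$. ∎

We have not determined the dependence of $\bar t_s$ on a growing number of stages, or the order of $t_1$ for all $N<(8d)^{28}$.

## Appendix A: Proof of Theorem II.1 (Zero-Error Achievability)

A list of tests partitions a family of candidates into *cells* according to the outcome vector.

### A-I. Preliminary lemmas

**Lemma A.1.** Let $m>0$, and let $A,B$ be sets with $|A|\le|B|$ and $|A|\le m$. A test containing each item independently with probability $p=1/(m+1)$ meets exactly one of $A,B$ with probability at least $\frac1{22}\min\{1,|A\triangle B|/m\}$.

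*Proof.* Assume $A\ne B$, and put $x=|B\setminus A|$. Then $x\ge1$ and $x\ge|A\triangle B|/2$. The test misses $A$ with probability at least $(1-p)^m\ge1/e$. Independently, it meets $B\setminus A$ with probability at least
$$1-e^{-px}\ge\tfrac12\min\{1,px\}\ge\tfrac14\min\{1,x/m\}.$$
The claim follows since $8e<22$. ∎

**Lemma A.2.** Let a finite family $\mathcal C$ carry positive weights $w$ with sum $W$. Suppose that a random partition of $\mathcal C$ puts each pair $S,S'$ in the same cell with probability at most $e^{-D(S,S')}$. Then there is a realization in which every cell $\mathcal C'$ has a member $S^*$ with
$$\sum_{S\in\mathcal C'}w(S)\,e^{D(S,S^*)/2}\le W.$$

*Proof.* Sum $w(S)w(S')e^{D(S,S')}$ over the ordered pairs that share a cell. The expectation is at most $W^2$, so we may fix a realization in which the sum is at most $W^2$.

Consider a cell $\mathcal C'$ of weight $W'$. By averaging, some $S^*\in\mathcal C'$ satisfies $\sum_{S\in\mathcal C'}w(S)e^{D(S,S^*)}\le W^2/W'$. The Cauchy–Schwarz inequality now gives the bound $\sqrt{W'\cdot W^2/W'}=W$. ∎

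### A-II. Analysis of one stage

Fix $K\ge2$ and $h\ge1$. For $\mathcal C\subseteq\mathcal E$, $Z\subseteq V$ and $r>0$, define the potential
$$\Psi(\mathcal C,Z,r)=\sum_{S\in\mathcal C}\Big(1+\frac{|S\setminus Z|}{r}\Big)^h .$$

**Lemma A.3.** Given $(\mathcal C,Z,r)$, there is a list of at most $354Kh$ tests with the following property. For each cell $\mathcal C'$, there are $\lambda\in[1,K]$ and $Y\subseteq V\setminus Z$ with $|Y|\le\min\{d,\lambda r\}$ such that, with $r'=r\lambda^2/K$,
$$\Psi':=\sum_{S\in\mathcal C'}\Big(1+\frac{|(S\setminus Z)\triangle Y|}{r'}\Big)^h\le\Big(\frac3\lambda\Big)^h\Psi(\mathcal C,Z,r).\tag{1}$$

*Proof.* For each $\ell\in\{1,2,4,\dots\}$ with $\ell<2K$, draw $\lceil176Kh/\ell\rceil$ independent tests. Each contains every item of $V\setminus Z$ independently with probability $1/(\ell r+1)$. The total is at most $352Kh+\log K+2\le354Kh$.

Write $\mu(S)=1+|S\setminus Z|/r$. For a pair $S,S'$, define
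$$\nu=\min\{\mu(S),\mu(S')\},\qquad x=\frac{|(S\triangle S')\setminus Z|}{r},$$
$$g(S,S')=\begin{cases}\dfrac K\nu\min\Big\{1,\dfrac x\nu\Big\}&\nu\le K,\\[2mm] 0&\nu>K.\end{cases}$$
If $\nu\le K$, take the value of $\ell$ with $\nu\le\ell<2\nu$. There are at least $88Kh/\nu$ tests at this scale. By Lemma A.1 with $m=\ell r$, each separates the pair with probability at least $\frac1{44}\min\{1,x/\nu\}$. Hence every pair shares a cell with probability at most $e^{-2hg}$.

Apply Lemma A.2 with $w=\mu^h$ and $D=2hg$. We obtain a list of tests for which each cell $\mathcal C'$ has a member $S^*$ satisfying
$$\sum_{S\in\mathcal C'}\big(\mu(S)\,e^{g(S,S^*)}\big)^h\le\Psi(\mathcal C,Z,r).$$
It therefore suffices to choose $\lambda$ and $Y$ so that every $S$ satisfies
$$\lambda\Big(1+\frac{|(S\setminus Z)\triangle Y|}{r'}\Big)\le3\mu e^{g}.\tag{2}$$
Here $\mu=\mu(S)$, and $\nu,x,g$ refer to the pair $(S,S^*)$. Note that $|\mu-\mu(S^*)|\le x\le\mu+\mu(S^*)$.

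*Case 1: $\mu(S^*)\le K$.* Set $\lambda=\mu(S^*)$ and $Y=S^*\setminus Z$, so that $|Y|\le\min\{d,\lambda r\}$. The left side of (2) equals $\lambda+Kx/\lambda$.

- If $x\le\nu$, then $\lambda\le\mu+x\le2\mu$. The left side is $\lambda(1+Kx/\lambda^2)\le2\mu e^{Kx/\nu^2}=2\mu e^g$.
- If $x>\nu$ and $\mu\ge\lambda$, then $g=K/\lambda$ and $x\le2\mu$. The left side is at most $\mu(1+2g)\le2\mu e^g$.
- If $x>\nu$ and $\mu<\lambda$, then $g=K/\mu$ and $x\le2\lambda$. The left side is at most $3K=3\mu g\le3\mu e^g$.

*Case 2: $\mu(S^*)>K$.* Set $\lambda=K$ and $Y=\emptyset$. Then $r'=rK$, and the left side of (2) is at most $K+\mu$. If $\mu\ge K/2$, this is at most $3\mu$. Otherwise $\nu=\mu$ and $x>K-\mu>\mu$. Thus $g=K/\mu$, and $K+\mu=\mu(1+g)\le\mu e^g$. ∎

### A-III. The algorithm

We may assume that $s\le\lceil\log(2d)\rceil$, since at that value $d^{1/s}\le2$. Set
$$K=17^4d^{1/s},\qquad h=\max\{1,(\ln N)/s\}.$$
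The algorithm maintains a state $(\mathcal C,Z,r,a)$, initially $(\mathcal E,\emptyset,d,0)$.

In stage $j$, it performs the tests of Lemma A.3 for $(\mathcal C,Z,r)$. Let $\mathcal C'$ be the cell selected by the outcomes, and let $\lambda_j,Y,r',\Psi'_j$ be the associated quantities. For $j<s$, the state is updated as follows.

- If $r'\le dK^{-(a+1)/2}$, the algorithm *continues* with $(\mathcal C',Z\cup Y,r',a+1)$.
- Otherwise, it *restarts* with $(\mathcal C',\emptyset,d,0)$.

In stage $s$, it also tests each item of the current set $Z$ individually. It outputs $Y$ together with the items of $Z$ that tested positive. The purpose of the restarts is to keep $Z$ small.

*Number of tests.* Every state satisfies $r\le dK^{-a/2}$. When the algorithm continues from a state with $a\ge1$, we therefore have
$$|Y|\le\lambda_jr=\sqrt{Krr'}\le dK^{(1-2a)/4}.$$
For $a=0$ we have $|Y|\le d$. Summing over $a$ and using $K\ge17^4$ gives $|Z|\le2d$ at all times. The total number of tests is thus at most
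$$354Khs+2d=O\big(d^{1/s}\log N+sd^{1/s}+d\big).$$
Moreover, $sd^{1/s}=O(d)$ in the assumed range of $s$.

*Correctness.* The initial potential is at most $2^hN$. If the algorithm continues after stage $j$, the new potential is at most $\Psi_j'$, because $S\setminus(Z\cup Y)\subseteq(S\setminus Z)\triangle Y$. If it restarts, the new potential is at most $2^h|\mathcal C'|\le2^h\Psi'_j$.

Put $\Lambda=\prod_{j\le s}\lambda_j$ and $\psi=(\Psi'_s)^{1/h}$. The final cell is non-empty, so $\psi\ge1$. Iterating (1) gives
$$\Lambda\psi\le6^sN^{1/h}\le(6e)^s\le17^s.\tag{3}$$

The restarts divide the stages into runs. At the end of a run of length $b$, we have $r'=dK^{-b}\prod\lambda_j^2$, where the product is over that run. If the run ends in a restart, then $r'>dK^{-b/2}$, and so $K^b<\prod\lambda_j^4$.

Now let $b$ be the length of the last run. Multiplying over the earlier runs gives $K^{s-b}\le\prod_{j\le s-b}\lambda_j^4$. Hence the final value of $r'$ satisfies
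$$r'=dK^{-b}\prod_{j>s-b}\lambda_j^2\le dK^{-s}\Lambda^4 .$$
By (3), $r'\psi\le dK^{-s}17^{4s}=1$. In other words, $\Psi'_s\le(1/r')^h$.

Any member $S$ of the final cell with $S\setminus Z\ne Y$ would contribute at least $(1+1/r')^h$ to $\Psi'_s$, which is impossible. The defective set therefore agrees with $Y$ outside $Z$, and the individual tests determine it inside $Z$. ∎

## Appendix B: Proof of Theorem II.2 (Zero-Error Converse)

Put $K=d^{1/s}$. If $K<12$, the counting bound for any $N$ sets of size $d$ suffices. Assume that $K\ge12$, and set
$$h=\Big\lfloor\frac{\log N}{28s}\Big\rfloor,\qquad n=2^{6h},\qquad T=\Big\lfloor\frac{Ksh}{4}\Big\rfloor,\qquad V=\{1,\dots,n\}.$$
The hypothesis gives $2^h\ge4d$ and $h\ge(\log N)/(56s)$. Also $Ks\le K^s=d$, so $T+3\le2^{2h}$. We construct a family for which $T$ tests do not suffice. This proves the theorem, since $T+1\ge K(\log N)/224$.

### B-I. Concealing items

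We identify a tuple of items with its set of entries when taking unions and intersections. Given $t$ tests, a non-empty set $U\subseteq V$ and a tuple $M\in U^m$, let $U(M)$ be the set of items of $U$ that belong to no test missed by $M$.

**Lemma B.1.** If $M$ is uniform on $U^m$, then with probability at least $1/2$,
$$|U(M)|\ge2^{-(t+1)/m}|U|.\tag{4}$$

*Proof.* The outcome vectors of probability less than $2^{-t-1}$ have total probability at most $1/2$. Every tuple with the same outcome vector as $M$ lies in $U(M)^m$. Hence $(|U(M)|/|U|)^m$ is at least the probability of that vector. ∎

### B-II. Construction of the family

A *situation* consists of:

- an integer $1\le m\le d$;
- a set $U\subseteq V$ with $(|U|/n)^m\ge2^{-4h}$;
- a set $F\subseteq V$ with $|F|\le d$;
- a list of $t\le T$ tests.

A tuple $M\in V^m$ is *good* for the situation if its entries are distinct, lie in $U\setminus F$, and satisfy (4).

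**Lemma B.2.** There are lists $\mathcal R_m\subseteq V^m$ for $1\le m\le d$, each of size at most $2^{13h}$, such that every situation has a good tuple in the corresponding list.

*Proof.* Fix a situation. We have $|U|\ge2^{2h}\ge16d^2$, so a uniform tuple in $U^m$ repeats an entry or meets $F$ with probability at most $2d^2/|U|\le1/8$. By Lemma B.1, a uniform tuple in $V^m$ is therefore good with probability at least $2^{-4h-2}$.

There are at most $d\cdot2^{2n}\cdot2^{nT+1}\le2^{n(T+3)}\le2^{2^{8h}}$ situations. Let each list consist of $2^{13h}$ independent uniform tuples. The probability that some situation has no good tuple is at most $2^{2^{8h}}\exp(-2^{9h-2})<1$. ∎

Let $\mathcal E$ consist of all sets of size exactly $d$ that are unions of $s+1$ tuples from $\bigcup_m\mathcal R_m$. Then
$$|\mathcal E|\le(d\,2^{13h})^{s+1}\le2^{28hs}\le N.$$

### B-III. The adversary

Fix an $s$-stage algorithm using $T$ tests. Start with $d_0=d$, $U_0=V$ and $F_0=\emptyset$. When the algorithm presents $t_j$ tests in stage $j$, set
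$$\kappa_j=2+\frac{t_j+1}{h},\qquad d_j=\Big\lfloor\frac{d_{j-1}}{\kappa_j}\Big\rfloor,\qquad m_j=d_{j-1}-d_j\ge\frac{d_{j-1}}2 .$$
Choose $M_j\in\mathcal R_{m_j}$ that is good for $(m_j,U_{j-1},F_{j-1})$ and the tests of this stage. Put $F_j=F_{j-1}\cup M_j$ and $U_j=U_{j-1}(M_j)$. Answer the tests as if the defective set were $F_j$.

We check that these choices are always possible.

*The sizes stay positive.* We have $\sum_{i\le j}t_i\le T$. Pad the sequence with zeros to length $s$ and apply the AM–GM inequality to get
$$\prod_{i\le j}2\kappa_i\le\Big(6+\frac{2T}{sh}\Big)^s\le\Big(6+\frac K2\Big)^s\le d .$$
Since $\lfloor x\rfloor\ge x/2$ for $x\ge1$, induction gives $d_j\ge d/\prod_{i\le j}2\kappa_i\ge1$.

*The concealed set stays large.* Write $|U_j|=2^{-\gamma_j}n$. By (4), $\gamma_j\le\gamma_{j-1}+2(t_j+1)/d_{j-1}$. Using $d_j\le d_{j-1}/\kappa_j$, we obtain
$$\gamma_jd_j\le\tfrac12\gamma_{j-1}d_{j-1}+2h .$$
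As $\gamma_0=0$, it follows that $\gamma_jd_j\le4h$ for all $j$. Thus $(|U_j|/n)^m\ge2^{-4h}$ for every $m\le d_j$. Also $|F_j|=d-d_j$. Each choice is therefore made in a situation, and Lemma B.2 applies.

After the last stage, apply Lemma B.2 twice with $m=d_s$, $U=U_s$ and no tests. First choose a good tuple $X$ avoiding $F_s$, and then a good tuple $X'$ avoiding $F_s\cup X$. The sets $F_s\cup X$ and $F_s\cup X'$ are distinct members of $\mathcal E$.

For each $j$, both sets contain $F_j$ and are contained in $F_j\cup U_j$. A stage-$j$ test that misses $F_j$ misses $M_j$, and hence misses $U_j$. Both sets are therefore consistent with every answer, and the algorithm fails on one of them. ∎

## Appendix C: Proof of Theorem III.1 (Small-Error Achievability)

Start with $Z=\emptyset$. In stage $j$, put $r=dK^{-(j-1)}$ and perform
$$t=\Big\lceil32r\ln(e^2K)+32K\ln\frac{2s}{\epsilon}+\frac{8K}{\ln(2K)}\ln\frac{2sN}{\epsilon}\Big\rceil$$
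independent tests. Each contains every item of $V\setminus Z$ independently with probability $p=1/(2r)$.

Among the members of $\mathcal E$ consistent with these outcomes, choose $\widehat S$ minimizing $|\widehat S\setminus Z|$. Abort if this size exceeds $r$. If $j<s$, add $\widehat S$ to $Z$. In stage $s$, also test the items of $Z$ individually, and output the positive ones together with $\widehat S\setminus Z$.

Since $K\ge2$, the values of $r$ sum to at most $2d$, and so $|Z|\le2d$. The number of tests is therefore as claimed.

Suppose that $A=S\setminus Z$ satisfies $|A|\le r$ at the start of a stage. Then the stage does not abort. We show that
$$\mathbb P\big[\,|A\setminus\widehat S|\ge r/K\,\big]\le\epsilon/s.\tag{5}$$

Let $B\subseteq A$ have size $\tau\ge r/K$. Call a test *critical* for $B$ if it meets $B$ and misses $A\setminus B$. This has probability at least $\tau p(1-p)^{|A|-1}\ge\tau/(4r)$. By the Chernoff bound, fewer than $t\tau/(8r)$ tests are critical for $B$ with probability at most
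$$e^{-t\tau/(32r)}\le(e^2K)^{-\tau}\frac{\epsilon}{2s}.$$
There are at most $(er/\tau)^\tau\le(eK)^\tau$ such sets $B$ of size $\tau$. Summing over $\tau\ge1$ shows that, except with probability $\epsilon/(2s)$, every such $B$ has at least $t|B|/(8r)$ critical tests. Condition on the restrictions of the tests to $A$, and assume that this event holds.

Consider $S'\in\mathcal E$ such that $A'=S'\setminus Z$ satisfies $|A'|\le|A|$ and $B=A\setminus A'$ has size $\alpha r$ with $\alpha\in[1/K,1]$. Then $|A'\setminus A|\le\alpha r$.

For $S'$ to be consistent, $A'\setminus A$ must meet every test that is critical for $B$. These events are independent, and each has probability at most $\alpha/2$. Hence $S'$ is consistent with probability at most
$$\exp\Big(-\frac t8\,\alpha\ln\frac2\alpha\Big)\le\exp\Big(-\frac{t\ln(2K)}{8K}\Big)\le\frac{\epsilon}{2sN}.$$
The first inequality holds because $\alpha\ln(2/\alpha)$ is concave and $\ln(2K)/K\le\ln2$. A union bound over $S'$ proves (5).

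With probability at least $1-\epsilon$, the event in (5) occurs in no stage, so the condition $|A|\le r$ is maintained throughout. In the last stage $r/K=1$, which gives $A\subseteq\widehat S$. By minimality, $\widehat S\setminus Z=A$, and the output equals $S$. ∎

## Appendix D: Proof of Theorem III.2 (Small-Error Converse)

### D-I. The prior

Set
$$K=\lfloor d^{1/s}\rfloor,\qquad n=\lfloor N^{1/(7s)}\rfloor,\qquad T=\Big\lfloor\frac{K\ln n}{20s^2\ln K}\Big\rfloor,\qquad V=\{1,\dots,n\}.$$
The hypotheses give $K\ge10s$ and $n\ge100d^2$. We also have $K\ge d^{1/s}/2$, $\ln K\le(\ln d)/s$ and $\ln n\ge(\ln N)/(14s)$. It therefore suffices to show that $T$ tests are not enough. This is clear if $T=0$, so assume that $T\ge1$.

For $j\le s$, let $m_j=(K-1)K^{s-j}$, and let $\mathcal R_j$ be a list of $n^6$ tuples from $V^{m_j}$, to be chosen below. Draw $M_j$ uniformly from $\mathcal R_j$, and draw a single item $M_{s+1}$ uniformly from $V$, all independently. The defective set is $S=M_1\cup\dots\cup M_{s+1}$.

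This set has size at most $K^s\le d$, and takes at most $n^{6s+1}\le N$ values. We show that every deterministic $s$-stage algorithm using $T$ tests succeeds with probability at most $2/5$ under this prior. Averaging then gives the result for randomized algorithms.

### D-II. Surprising outcomes

Call a stage-$j$ test a *surprise* if it is positive but misses $M_1\cup\dots\cup M_j$. Let $\sigma_j$ be the number of surprises in stage $j$. Put $b=10sT/K\le T$, and let $G_j$ be the event that $\sigma_i\le b$ for all $i\le j$. The event $G_0$ always holds.

Given $M_1,\dots,M_j$, the outcomes of the first $j$ stages are determined by the positions of the surprises. On $G_j$, the number of possible sequences of positions is at most
$$J:=\Big(\sum_{i\le b}\binom Ti\Big)^s\le\Big(\frac{eT}{b}\Big)^{bs}\le K^{10s^2T/K}\le\sqrt n .$$
In particular, given $M_1,\dots,M_s$, the algorithm has at most $J$ possible outputs on $G_s$. Different values of $M_{s+1}$ outside $M_1\cup\dots\cup M_s$ give different defective sets. Hence
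$$\mathbb P[\text{success and }G_s]\le\frac{J+d}{n}\le\frac15.\tag{6}$$

It remains to choose the lists so that $G_s$ is likely for every algorithm. Define
$$f_j=\mathbf 1\{G_{j-1}\}\,\sigma_j/T\in[0,1],$$
regarded as a function of $(M_1,\dots,M_{s+1})$.

### D-III. Independent entries

Fix $M_1,\dots,M_{j-1}$, and suppose for the moment that all $K^{s-j+1}$ entries of $M_j,\dots,M_{s+1}$ are independent and uniform on $V$. Split them into $K$ blocks of equal size. The first $K-1$ blocks form $M_j$, and the last block forms $(M_{j+1},\dots,M_{s+1})$.

The tests of stage $j$ depend on the blocks only through their union. A surprise meets the last block and no other block. By symmetry among the blocks, the expected number of stage-$j$ tests with this property is at most $T/K$. Under this law, therefore,
$$\mathbb E f_j\le1/K.\tag{7}$$

### D-IV. Passing to short lists

For $j\le i\le s$, regard $f_j$ as a function of $M_i$ alone, with the other tuples fixed. We count the functions that arise in this way over all algorithms.

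Such a function is determined by $i$, $j$, the other tuples, and a table of test lists. The table specifies the tests of each stage up to $j$, for each sequence of earlier surprise positions with at most $b$ surprises per stage. Other sequences are irrelevant, since they give $f_j=0$.

The table has at most $sJ$ entries, each a list of at most $T$ tests. Since $s,K,d,J\le\sqrt n$ and $T\le n$, the natural logarithm of the number of functions is at most
$$\ln(s^2)+d\ln n+sJ(nT+1)\le2n^3 .$$

Choose the $n^6$ members of each list independently and uniformly. By Hoeffding's inequality, the average of a fixed function over $\mathcal R_i$ differs from its average over $V^{m_i}$ by more than $1/(sK)$ with probability at most $2e^{-2n^4}$. By a union bound, we can fix lists for which no such deviation occurs for any of these functions.

Starting from (7), replace the laws of $M_j,\dots,M_s$ one at a time by the uniform laws on their lists. Each replacement changes the expectation by at most $1/(sK)$. Under the prior, we thus have $\mathbb Ef_j\le2/K$ for every algorithm and every $j$. Markov's inequality gives
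$$\mathbb P[G_s^{\,c}]=\sum_{j=1}^s\mathbb P[G_{j-1}\text{ and }\sigma_j>b]\le s\cdot\frac{2T}{Kb}=\frac15 .$$
Together with (6), this bounds the success probability by $2/5$. ∎
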